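\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\ext}{{\rm ext}\,}
\newcommand{\conv}{{\rm conv}\,}
\newcommand{\clconv}{\overline{\rm conv}\,}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pf}{\noindent{\bf Proof}\ }
\newcommand{\qed}{\hfill $\Box$\bigskip}

\begin{document}

\title{Separable polyhedral Banach spaces embed into isometric preduals of $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:}
We prove that a separable Banach space is isomorphically polyhedral if and only if it is isomorphic to a subspace of a space whose dual is isometric to $\ell_1$. The embedding can be taken almost isometric and the predual polyhedral. Two further conditions are equivalent to these: the space has an equivalent norm whose dual ball has only countably many extreme points, and the space has an equivalent norm which is weakly continuous near every non-zero point. As applications we obtain an embedding of every separable polyhedral space into a polyhedral space with a shrinking basis, an asymptotic characterization of polyhedrality, and a strengthening of the subsequence theorem of G.~Androulakis.

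\section{Introduction} \label{S:intro}

In 1978 V.~Fonf proved the following theorem (polyhedral spaces are defined in the next section).

\begin{Thm}[\cite{F1}] \label{T:fonf}
A Banach space whose dual ball has only countably many extreme points is isomorphically polyhedral.
\end{Thm}

\noindent
By an {\it $\ell_1$-predual} we always mean a space whose dual is {\it isometric} to $\ell_1$. Theorem \ref{T:fonf} shows that every subspace of an $\ell_1$-predual is isomorphically polyhedral. Later work showed that a weaker hypothesis is necessary as well as sufficient. A {\it boundary} of $X$ is a subset of the dual ball on which every $x\in X$ attains its norm.

\begin{Thm}[\cite{F2}, \cite{F3}, \cite{H}] \label{T:boundary}
A separable Banach space is isomorphically polyhedral if and only if it has an equivalent norm with a countable boundary, if and only if it has an equivalent norm which depends locally on finitely many functionals.
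\end{Thm}

\noindent
Using countable boundaries, and extending a theorem of J.~Elton \cite{E}, G.~Androulakis described the sequences which generate these spaces. Call $E\subset X^*$ {\it isomorphically precisely norming} if $\sup_{f\in E}|f(x)|$ defines an equivalent norm and the supremum is attained for every $x$.

\begin{Thm}[\cite{A}] \label{T:andr}
Suppose that $(x_n)\subset X$ is not norm convergent and that, for some isomorphically precisely norming set $E$,
\begin{equation} \label{E:andr}
\sum_n |f(x_{n+1}-x_n)|<\infty \quad\mbox{for all } f\in E.
\end{equation}
Then the closed linear span of some subsequence of $(x_n)$ is isomorphically polyhedral. Every separable infinite dimensional isomorphically polyhedral space is spanned by such a sequence.
\end{Thm}

\noindent
Theorems \ref{T:boundary} and \ref{T:andr} give no control over the extreme functionals which do not attain their norm, and there may be many of those. R.~Livni \cite{Li} showed that every separable infinite dimensional polyhedral space has an equivalent polyhedral norm whose dual ball has uncountably many extreme points. Two questions remain. Does Theorem \ref{T:fonf} have an isomorphic converse for separable spaces? Are there any separable isomorphically polyhedral spaces besides the subspaces of $\ell_1$-preduals? We answer both.

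\begin{Thm} \label{T:main}
For a separable Banach space $X$ the following are equivalent.
\begin{itemize}
\item[(1)] $X$ is isomorphically polyhedral.
\item[(2)] $X$ has an equivalent norm which is locally weakly continuous.
\item[(3)] $X$ has an equivalent norm whose dual ball has only countably many extreme points.
\item[(4)] $X$ is isomorphic to a subspace of an $\ell_1$-predual.
\end{itemize}
If these conditions hold, then for every $\e>0$ the space $X$, with its given norm, is $(1+\e)$-isomorphic to a subspace of a polyhedral $\ell_1$-predual $Y$ such that every weak$^*$ cluster point of the unit vector basis of $Y^*=\ell_1$ has norm less than $1$.
\end{Thm}

\begin{Def}
A norm is {\rm locally weakly continuous} if every $x\neq 0$ has a norm neighbourhood $V$ such that the restriction of the norm to $V$ is weakly continuous.
\end{Def}

\noindent
To our knowledge none of the implications (1)$\Rightarrow$(3), (1)$\Rightarrow$(4) and (2)$\Rightarrow$(1) was known. D.~Freeman, E.~Odell and Th.~Schlumprecht \cite{FOS} proved that every space with separable dual embeds into a space whose dual is {\it isomorphic} to $\ell_1$. Theorem \ref{T:main} solves the corresponding isometric problem.

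\begin{Rmk}
{\rm The theorem is sharp in three respects. One cannot take $\e=0$, as the Euclidean plane shows. One cannot omit the word ``subspace'' in (4), even for ${\cal L}_\infty$-spaces \cite{CP}. Finally, one cannot replace the $\ell_1$-preduals by the spaces $C(K)$ with $K$ countable \cite{G}, \cite{HJ}.}
\end{Rmk}

\noindent
Applications are collected in Section \ref{S:appl}. The first sharpens the approximation theorem of R.~Deville, V.~Fonf and P.~H\'ajek \cite{DFH}.

\begin{Thm} \label{T:renorm}
Every equivalent norm on a separable isomorphically polyhedral space can be approximated, uniformly on bounded sets, by norms for which the extreme points of the dual ball form a countable set whose weak$^*$ accumulation points all lie in the open dual ball.
\end{Thm}

\noindent
The second is an analogue of the characterization of the subspaces of $c_0$ by asymptotic uniform flatness \cite{GKL}, \cite{JLPS}. There the radius $r$ below is the same for all points of the unit sphere.

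\begin{Thm} \label{T:asymp}
A Banach space embeds isomorphically into an $\ell_1$-predual if and only if it has separable dual and an equivalent norm with the following property. For every $x\ne0$ there is $r>0$ such that $\|y+z_n\|\to\|y\|$ whenever $\|y-x\|\le r$ and $(z_n)$ is a weakly null sequence with $\|z_n\|\le r$.
\end{Thm}

\noindent
We also obtain a sharper form of Theorem \ref{T:andr}.

\begin{Thm} \label{T:subseq}
Under the hypotheses of Theorem \ref{T:andr}, some subsequence of $(x_n)$ spans a space which embeds almost isometrically into $\ell_1$-preduals. Up to isomorphism, the infinite dimensional spaces obtained in this way are exactly the infinite dimensional subspaces of $\ell_1$-preduals.
\end{Thm}

\noindent
The proof of Theorem \ref{T:main} studies the subsets of $X^*$ which lie in an affine image of a simplex with countably many extreme points. We call them tame. Theorem \ref{T:premain} shows that functionals of bounded variation relative to a sequence of tame sets again form a tame set. Lemma \ref{L:flat} uses this fact, together with convexity, to pass from flatness of the norm at small scales to flatness at large scales. It follows that the whole dual ball is tame.

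Several ingredients have precedents. The towers of Section \ref{S:ip} are a form of the usual construction of $L_1$-preduals \cite{LL}, \cite{BL}. Lemma \ref{L:approx} adapts to simplices a covering argument from \cite{DFH}, which is in the spirit of Zippin's lemma \cite{Z}. The variation in Theorem \ref{T:premain} is suggested by \cite{GKL}. The construction of a convergent sequence of bad points is of the kind used in \cite{PWZ} and \cite{Le}.

\section{Isomorphically polyhedral spaces and simplices} \label{S:ip}

All spaces are real. Following V.~Klee \cite{K}, a Banach space is {\it polyhedral} if the unit ball of each of its finite dimensional subspaces is a polytope. It is {\it isomorphically polyhedral} if this holds for some equivalent norm. We refer to \cite{DP}, \cite{FV} for the isometric theory, and to \cite{DRRS} for recent work on the structure of the unit sphere. The next lemma is well known.

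\begin{Lem} \label{L:lfc}
Let $\{f_n\}$ be a boundary of $X$ and let $0<\e_n\to0$. Near every non-zero point, the norm $|x|=\sup_n(1+\e_n)|f_n(x)|$ is the maximum of finitely many of these terms. In particular it is polyhedral and locally weakly continuous.
\end{Lem}

\pf If $x\neq0$ then $|x|>\|x\|$. So there is $c>1$ such that $|y|>c\|y\|$ for all $y$ near $x$, and for these $y$ the indices with $1+\e_n\le c$ can be omitted. Polyhedrality follows from the compactness of finite dimensional spheres. \qed

From now on $X$ is separable, and topological terms in $X^*$ refer to the weak$^*$ topology unless the norm is mentioned. Fix finite dimensional subspaces $\{0\}=E_0\subset E_1\subset\cdots$ of $X$ with dense union, and put $E_\infty=X$. For $f\in X^*$ write
\[ \|f\|_n=\|\,f|_{E_n}\|. \]
On bounded sets these seminorms, for finite $n$, define the weak$^*$ topology. For $G\subset X^*$ let $G^\circ=\{y\in X:|g(y)|\le1 \mbox{ for all } g\in G\}$. Polars of subsets of $X$ are defined in the same way.

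A {\it simplex} is a metrizable compact Choquet simplex. We call it {\it countable} if it has countably many extreme points. We use the following standard facts.
\begin{itemize}
\item[(S1)] Every point of a countable simplex $S$ is, in a unique way, a countable convex combination of extreme points. The dual of the space $A(S)$ of continuous affine functions is isometric to $\ell_1(\ext S)$ through the point evaluations \cite{Al}.
\item[(S2)] The {\it join} (direct convex sum) of finitely many simplices $S_i$ is a simplex, and its extreme points are those of the $S_i$. Continuous affine maps from the $S_i$ into a compact convex set extend uniquely to the join \cite{Al}.
\item[(S3)] The inverse limit of a sequence of simplices under continuous affine surjections is a simplex \cite{DV}. Every simplex is such a limit of finite dimensional simplices \cite{LL}.
\end{itemize}

\begin{Def}
A {\rm cell} is a countable simplex $S$ together with a continuous affine map $\vf:S\to X^*$. The set $\vf(S)$ is its {\rm range}. A subset of $X^*$ is {\rm tame} if it is contained in the range of a cell.
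\end{Def}

\noindent
We usually write $\vf$ for the map of whichever cell is under discussion. Finite sets are tame. So are weak$^*$ null sequences, as one sees from the simplex of probability measures on $\N\cup\{\infty\}$. By (S2), the convex hull of the union of two ranges is a range. Since $A+B\subset\conv(2A\cup2B)$, {\it the tame sets are closed under subsets, scalar multiples, finite unions, finite sums and closed absolutely convex hulls.}

In (S3), compose the map onto a finite dimensional simplex with an affine section of it. This gives the following.
\begin{itemize}
\item[(S4)] For every cell $S$, every $m\in\N$ and every $\eta>0$ there is a continuous affine $r:S\to S$ whose range is a finite dimensional simplex and which satisfies $\|\vf(s)-\vf(rs)\|_m\le\eta$ for all $s\in S$.
\end{itemize}

We now explain how to glue infinitely many cells together. A {\it tower} consists of two kinds of data. The first is a family of cells with uniformly bounded ranges, divided into finite {\it levels} $m=0,1,2,\dots$, with level $0$ non-empty. Let $J_m$ be the join of the cells of level at most $m$, and extend $\vf$ affinely to $J_m$. The second is, for each cell $C$ of level $m\ge1$, a continuous affine {\it attaching map} $\psi:C\to J_{m-1}$ such that
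\begin{equation} \label{E:attach}
\|\vf(\psi s)-\vf(s)\|_m\le 3\cdot2^{-m} \quad (s\in C).
\end{equation}

\begin{Lem} \label{L:tower}
Given a tower, there are a simplex $S\supset\bigcup_mJ_m$ and continuous affine retractions $\pi_m:S\to J_m$ with the following properties.
\begin{itemize}
\item[(i)] $\pi_k\pi_m=\pi_k$ for $k\le m$, and $\pi_{m-1}=\psi$ on each cell of level $m$. A sequence $(\xi_i)$ converges to $\xi$ if and only if $\pi_m\xi_i\to\pi_m\xi$ for all $m$.
\item[(ii)] $\vf$ extends to a continuous affine map on $S$, and $\vf(S)$ is the closed convex hull of the ranges of the cells.
\item[(iii)] Every extreme point of $S$ either lies in a cell or is a limit of points taken from cells whose levels tend to infinity.
\end{itemize}
In particular, if all extreme points of $S$ lie in cells, then $(S,\vf)$ is a cell.
\end{Lem}

\pf The attaching maps extend to affine retractions $J_m\to J_{m-1}$. Let $S$ be their inverse limit, and identify $J_m$ with the threads which are constant from the $m$th term on. Then (i) holds and $\pi_m\xi\to\xi$ for all $\xi\in S$. Thus $S$ is the closed convex hull of the cells, and (iii) follows from Milman's theorem.

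By (\ref{E:attach}) we have $\|\vf(\pi_m\xi)-\vf(\pi_{m-1}\xi)\|_k\le3\cdot2^{-m}$ for $k\le m$. Hence the uniformly bounded maps $\vf\pi_m$ converge, uniformly on $S$ in each seminorm $\|\cdot\|_k$. Their limit is the extension required in (ii). Finally, an extreme point of $S$ which lies in a cell is extreme in that cell. \qed

We apply this twice. The first application shows that the cell which contains a tame set need not be much larger than the set.

\begin{Lem} \label{L:approx}
If $D\ne\emptyset$ is tame and $\e>0$, there is a cell $S$ such that
\[ D\subset\vf(S)\subset\clconv D+\e B_{X^*}. \]
\end{Lem}

\pf We may assume that $D$ is closed. Let $D\subset\vf_0(S_0)$, where $(S_0,\vf_0)$ is a cell with $\|\vf_0(s)\|\le M$ for all $s$. Fix a rational $\delta\in(0,1)$ with $\delta(1+8M)\le\e$. Let $(c_m)_{m\ge1}$ enumerate the finite rational convex combinations of extreme points of $S_0$. By (S1),
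\[ S_0=\bigcup_{m\ge1}\big((1-\delta)c_m+\delta S_0\big). \]

Fix $m\ge1$ and put $\eta=\delta4^{-m-1}$. Choose $r:S_0\to S_0$ by (S4) and let $\chi=\vf_0-\vf_0r$. Then $\|\chi(s)\|_m\le\eta$ and $\|\chi(s)\|\le2M$. The set $(1-\delta)\vf_0(c_m)+\delta\vf_0(rS_0)$ is bounded and finite dimensional. So it is covered by finitely many translates $g+\Pi$ of a polytope $\Pi\subset\eta B_{X^*}$. It follows that $\vf_0((1-\delta)c_m+\delta S_0)$ is covered by the finitely many sets
\[ g+\conv\big(2\Pi\cup2\delta\chi(S_0)\big). \]
Each of these is the range of a cell, has norm diameter at most $\e$, and has $\|\cdot\|_m$-diameter at most $4^{-m}$. Place at level $m$ those of these cells whose ranges meet $D$. For every $m\ge0$, also place at level $m$ finitely many one-point cells whose ranges form a $4^{-m-1}$-net of $D$ for $\|\cdot\|_{m+1}$. The ranges of all these cells together cover $D$.

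Let $C$ have level $m\ge1$. There is a cell of lower level whose range is at $\|\cdot\|_m$-distance at most $4^{-m}$ from $\vf(C)$. Choose such a cell {\it of least possible level} and call it the {\it parent} of $C$. Let $\psi$ map $C$ to a single point of the parent, at which this distance is attained. Then (\ref{E:attach}) holds, and we have a tower. Its limit $S$ satisfies the two required inclusions. It remains to show that $S$ is countable.

There is no infinite sequence $(C_i)$ in which each $C_i$ is the parent of $C_{i+1}$. Indeed, suppose there is one, and let $m_1<m_2<\cdots$ be the levels. For $l>i$, every point of $\vf(C_l)$ is within $\|\cdot\|_{m_i}$-distance $\sum_{j>i}2\cdot4^{-m_j}\le4^{-m_i}$ of $\vf(C_i)$. Choose $g_l\in\vf(C_l)\cap D$, and let $g\in D$ be a cluster point of $(g_l)$. Then $g$ lies in the range of a cell of some level $m$, and $g$ is within $\|\cdot\|_{m_i}$-distance $4^{-m_i}$ of $\vf(C_i)$ for every $i$. So the parent of $C_i$ has level at most $m$ whenever $m_i>m$. This contradicts $m_{i-1}\to\infty$.

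Now let $s_i\to\xi$, where the $s_i$ lie in cells $P_i$ whose levels tend to infinity. Taking parents repeatedly, we obtain from each $P_i$ a finite chain of cells ending at level $0$. Call a cell {\it frequent} if it belongs to the chain of $P_i$ for infinitely many $i$. Some cell of level $0$ is frequent. By the previous paragraph there is a frequent cell $P$ which is not the parent of any frequent cell.

Pass to a subsequence such that each chain contains a cell $Q_i$ whose parent is $P$. No $Q_i$ is frequent and the levels are finite, so the levels of the $Q_i$ tend to infinity. Fix $m$ at least equal to the level of $P$. Then $\pi_ms_i\in P$ for all large $i$, and hence $\pi_m\xi\in P$. Letting $m\to\infty$ gives $\xi\in P$. By Lemma \ref{L:tower}, $S$ is a cell. \qed

The second application is our criterion for tameness. In it, the sets which are to be proved tame are decomposed in terms of themselves.

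\begin{Lem} \label{L:self}
Let $U_n$ $(n\ge0)$ be non-empty compact convex sets and let $H_{n,a}$ $(0\le n\le a)$ be non-empty tame sets, all contained in one ball of $X^*$. Assume the following.
\begin{itemize}
\item[(a)] For every $m$, $\ \sup\{\|h\|_m:h\in H_{n,a},\ a\ge n\}\to0$ as $n\to\infty$.
\item[(b)] If $n$ is fixed, $a_i\to\infty$, $h_i\in H_{n,a_i}$ and $h_i\to g$, then $g\in U_n$.
\item[(c)] $U_n\subset\bigcup_{a\ge n}\frac12(H_{n,a}+U_{a+1})$ for every $n$.
\end{itemize}
Then $U_0$ is tame.
\end{Lem}

\pf By Lemma \ref{L:approx} choose cells $S_{n,a}$ with
\[ H_{n,a}\subset\vf(S_{n,a})\subset\clconv H_{n,a}+2^{-a}B_{X^*}. \]
Let $\{o\}$ be a one-point cell with $\vf(o)=0$. Work in the union of the finite joins of these cells. Let $T_n$ be the convex hull of $o$ and all the cells $S_{k,a}$ with $k\ge n$. Call a point {\it $n$-special} if it has the form
\[ \tfrac12s+\tfrac12s', \qquad s\in S_{n,a},\quad s'\in T_{a+1}, \]
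for some $a\ge n$. Such a point belongs to $T_n$. Iterate (c), and place the weight of the remainder on $o$. This shows that every $f\in U_n$ is a norm limit of values of $\vf$ at $n$-special points.

Fix $m\ge1$. By (a) there is $N_m\ge m$ such that $\|\vf(s)\|_m\le2^{-m}$ for all $s\in S_{n,a}$ with $n>N_m$. Let $n\le N_m$. By (b) and the convexity of $U_n$, for all but finitely many $a$ every point of $\vf(S_{n,a})$ is within $\|\cdot\|_m$-distance $2^{-m}$ of $U_n$. Call the remaining finitely many pairs $(n,a)$, with $n\le N_m$, {\it $m$-exceptional}. For each $n\le N_m$ choose also a finite set $Q_{m,n}$ of $n$-special points such that every point of $U_n$ is within $\|\cdot\|_m$-distance $2^{-m}$ of $\vf(Q_{m,n})$.

Divide the cells into finite levels, with $\{o\}$ at level $0$, so that for every $m\ge1$ the following cells have level less than $m$: those indexed by $m$-exceptional pairs, and those needed to express the points of $Q_{m,n}$ for $n\le N_m$. Only finitely many cells are involved for each $m$, so this can be done.

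Let $S_{n,a}$ have level $m\ge1$. If $n>N_m$, let $\psi\equiv o$ on it. If $n\le N_m$, choose $r$ by (S4) with $\eta=2^{-m}$. The pair $(n,a)$ is not $m$-exceptional. So we can send each vertex $v$ of $r(S_{n,a})$ to a point $q\in Q_{m,n}$ with $\|\vf(v)-\vf(q)\|_m\le2\cdot2^{-m}$. Extend this assignment affinely and compose it with $r$ to obtain $\psi$. In both cases (\ref{E:attach}) holds. Let $S$ be the limit of this tower. The set $\vf(S)$ is closed, so it contains $U_0$. We show that $S$ is countable.

Since $\psi(S_{n,a})\subset T_n$, we have $\pi_m(T_n)\subset T_n\cap J_m$. For fixed $m$ the last set is $\{o\}$ once $n$ is large. Therefore
\begin{equation} \label{E:too}
\mbox{for every $m$, } \pi_m(T_n)=\{o\} \mbox{ for all large } n.
\end{equation}
Let $\xi$ be an extreme point of $S$ which is the limit of points $s_i\in S_{n_i,a_i}$ with levels $m_i\to\infty$. After passing to a subsequence there are two cases.

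\medskip\noindent
\underline{Case 1:} $n_i\to\infty$. Then $\xi=o$ by (\ref{E:too}).

\medskip\noindent
\underline{Case 2:} $n_i=n$ for all $i$. By Lemma \ref{L:tower}(i), $\psi s_i=\pi_{m_i-1}s_i\to\xi$. For large $i$ the point $\psi s_i$ is a convex combination of $n$-special points. Grouping terms, we write it as a finite convex combination
\[ \psi s_i=\sum_{a\ge n}p_{i,a}\big(\tfrac12s_{i,a}+\tfrac12s'_{i,a}\big),
\qquad s_{i,a}\in S_{n,a},\quad s'_{i,a}\in T_{a+1}. \]
Suppose first that $\limsup_ip_{i,a}>0$ for some $a$. By compactness $\xi=\lambda s+(1-\lambda)\xi'$ with $0<\lambda\le\frac12$, $s\in S_{n,a}$ and $\xi'\in S$. Hence $\xi=s$. Suppose instead that $p_{i,a}\to0$ for every $a$. Then $\sum_ap_{i,a}s'_{i,a}\to o$ by (\ref{E:too}). So $\xi=\frac12o+\frac12\xi'$ for some $\xi'\in S$, and $\xi=o$.

\medskip\noindent
Thus all extreme points of $S$ lie in cells, and $S$ is a cell. \qed

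\section{The proof of the main result} \label{S:proof}

Let ${\bf G}=(G_a)_{a\ge0}$ be a sequence of subsets of $X^*$. For integers $0\le a<b$ and for $f\in X^*$ put
\[ Z_{a,b}=B_X\cap G_a^\circ\cap E_b, \qquad |f|_{a,b}=\sup\{f(y):y\in Z_{a,b}\}. \]
Let $D({\bf G})$ be the set of all $f\in B_{X^*}$ such that
\begin{equation} \label{E:var}
\sum_{i=1}^k|f|_{n_{i-1},n_i}\le1 \quad\mbox{whenever } 0\le n_0<n_1<\cdots<n_k.
\end{equation}

\begin{Thm} \label{T:premain}
If every $G_a$ is tame, then $D({\bf G})$ is tame.
\end{Thm}

\noindent
Theorem \ref{T:premain} is proved at the end of this section. First we deduce Theorem \ref{T:main} from it.

\begin{Def}
Let $F$ be a convex $1$-Lipschitz function on $X$ and let $t>0$. A point $x$ is {\rm $t$-flat} for $F$ if for every $\e>0$ there is a tame set $G$ such that
\[ F(x+y)\le F(x)+\e \quad\mbox{for all } y\in tB_X\cap G^\circ. \]
\end{Def}

\noindent
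A $t$-flat point is $s$-flat for all $s\le t$. The next lemma is a partial converse.

\begin{Lem} \label{L:flat}
If, for some $s>0$, every point of $x+9tB_X$ is $s$-flat for $F$, then $x$ is $t$-flat for $F$.
\end{Lem}

\pf Replacing $F$ by $z\mapsto(F(x+tz)-F(x))/t$, we may assume that $x=0$, $t=1$ and $F(0)=0$. We may also assume that $s\le1$. Fix $\e>0$.

The set $9B_X\cap E_a$ is norm compact and $F$ is Lipschitz. So, using a finite net, we find a tame set $G_a$ such that
\begin{equation} \label{E:step}
F(z+v)\le F(z)+\e2^{-a} \quad\mbox{for } z\in9B_X\cap E_a,\ \ v\in sB_X\cap G_a^\circ.
\end{equation}
Choose finite sets $\Phi_n\subset B_{X^*}$ with $\|z\|\le2\max_{g\in\Phi_n}|g(z)|$ for $z\in E_n$. Enlarge $G_a$ so that it contains $2^a\Phi_n$ for all $n\le a$. Put $\delta=\min(\e,s/10)$ and $D=D({\bf G})$. By Theorem \ref{T:premain} the set $\delta^{-1}D$ is tame. It therefore suffices to show that
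\[ F(y)\le4\e \quad\mbox{for every } y\in B_X\cap\delta D^\circ. \]

Let $\Omega$ be the set of all sums $\sum_{i=1}^ky_i$ with $y_i\in Z_{n_{i-1},n_i}$ and $n_0<\cdots<n_k$. Then $D=(B_X\cup\Omega)^\circ$. By the bipolar theorem there is $y'\in\delta\,\conv\Omega$ with $\|y-y'\|\le2\delta$. Collect the terms of $y'$ which belong to the same convex set $Z_{a,b}$. We obtain
\[ y'=\sum_{0\le a<b\le N}\mu_{a,b}v_{a,b}, \qquad v_{a,b}\in sZ_{a,b},\quad \mu_{a,b}\ge0. \]
For a given $n$, each sum in $\Omega$ uses at most one pair $(a,b)$ with $a<n\le b$. Hence
\begin{equation} \label{E:overlap}
\sum_{a<n\le b}\mu_{a,b}\le\frac{\delta}{s}\le\frac1{10} \quad\mbox{for every } n.
\end{equation}
Put $\Delta_b=\sum_{a<b}\mu_{a,b}v_{a,b}$ and $z_n=\sum_{b\le n}\Delta_b$. Then $z_n\in E_n$ and $z_N=y'$.

We first check that $\|z_n\|\le3$. The difference $y'-z_n$ consists of the terms with $b>n$. By (\ref{E:overlap}), those with $a<n$ have total norm at most $\delta$. If $a\ge n$ and $g\in\Phi_n$, then $|g(v_{a,b})|\le s2^{-a}$, while $\sum_b\mu_{a,b}\le\delta/s$. So the terms with $a\ge n$ contribute at most $2\delta$ to $|g(y'-z_n)|$. Thus $|g(z_n)|\le1+5\delta\le\frac32$ for all $g\in\Phi_n$, and $\|z_n\|\le3$.

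For $0\le n\le N$, call a sequence $w=(w_1,\dots,w_n)$ {\it admissible} if
\[ 1\le w_1\le\cdots\le w_n \qquad\mbox{and}\qquad w_b\le1+8\sum_{a<b,\ c>n}\mu_{a,c} \quad(1\le b\le n). \]
By (\ref{E:overlap}) all its terms are at most $2$. Initial segments of admissible sequences are admissible. Put $z(w)=\sum_{b\le n}w_b\Delta_b\in E_n$. Summation by parts gives
\[ \|z(w)\|=\Big\|w_nz_n-\sum_{1\le b<n}(w_{b+1}-w_b)z_b\Big\|\le9. \]
We prove by induction on $n$ that
\begin{equation} \label{E:induct}
F(z(w))\le\e\sum_{0\le a<n}2^{-a} \quad\mbox{for every admissible $w$ of length } n.
\end{equation}
For $n=0$ we have $z(w)=0$, and there is nothing to prove. Let $n\ge1$. Put $\theta_a=w_n\mu_{a,n}$ for $0\le a<n$, and $\theta=\sum_a\theta_a$. Then $\theta\le\frac15$. Define
\[ w'_b=\frac{w_b}{1-\sum_{a<b}\theta_a} \qquad(1\le b\le n-1). \]
This sequence is non-decreasing, its terms are at least $1$, and
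\[ w'_b\le w_b\Big(1+2\sum_{a<b}\theta_a\Big)\le w_b+8\sum_{a<b}\mu_{a,n}. \]
Hence it is admissible of length $n-1$. Let $x_a=z(w'_1,\dots,w'_a)$ for $0\le a\le n-1$, so that $x_a\in9B_X\cap E_a$. We have the convex combination
\begin{equation} \label{E:convex}
z(w)=(1-\theta)x_{n-1}+\sum_{a<n}\theta_a(x_a+v_{a,n}).
\end{equation}
Indeed, $\sum_a\theta_av_{a,n}=w_n\Delta_n$, and for $b<n$ the coefficient of $\Delta_b$ on the right is $w'_b(1-\theta+\sum_{a\ge b}\theta_a)=w_b$. By (\ref{E:step}) and the inductive hypothesis,
\[ F(x_a+v_{a,n})\le F(x_a)+\e2^{-a}\le\e\sum_{i\le a}2^{-i}. \]
Now (\ref{E:induct}) follows from (\ref{E:convex}) and the convexity of $F$.

Taking $n=N$ and $w=(1,\dots,1)$ gives $F(y')\le2\e$. Therefore $F(y)\le2\e+2\delta\le4\e$. \qed

\noindent
{\bf Proof of Theorem \ref{T:main}}
The implication (1)$\Rightarrow$(2) follows from Theorem \ref{T:boundary} and Lemma \ref{L:lfc}. The implication (4)$\Rightarrow$(3) holds because every extreme point of the dual ball of a subspace extends to an extreme point of the dual ball of the whole space. Theorem \ref{T:fonf} gives (3)$\Rightarrow$(1). It remains to show that (2) implies the last assertion of the theorem, which contains (4).

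Equip $X$ with a locally weakly continuous norm, and let $F(x)=\max(1,\|x\|)$. Every $x\in X$ has a ball $x+2rB_X$ on which $F$ is weakly continuous. Finite sets are tame, so all points of $x+rB_X$ are $r$-flat.

We claim that $0$ is $3$-flat. Suppose not, and put $x_0=0$ and $t_k=3\cdot2^{-k}$. If $x_k$ is not $t_k$-flat, Lemma \ref{L:flat} provides a point $x_{k+1}\in x_k+9t_kB_X$ which is not $t_{k+1}$-flat. The sequence $(x_k)$ converges in norm to some $x$. For the corresponding $r$ and for large $k$, the point $x_k$ is $r$-flat and $t_k\le r$. This contradiction proves the claim.

So there is a tame set $G$ with $\|y\|\le2$ for all $y\in3B_X\cap G^\circ$. By homogeneity $G^\circ\subset2B_X$. By the bipolar theorem $B_{X^*}$ is contained in the closed absolutely convex hull of $2G$. Hence every bounded subset of $X^*$ is tame.

Return to the given norm of $X$, and choose $\delta>0$ with $(1+\delta)^2\le1+\e$. Lemma \ref{L:approx} gives a cell $S$ with
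\[ B_{X^*}\subset\vf(S)\subset(1+\delta)B_{X^*}. \]
Joining $S$ with another cell if necessary, we may assume that $\ext S=\{s_1,s_2,\dots\}$ is infinite. The operator which sends $x$ to the function $s\mapsto\vf(s)(x)$ is a $(1+\delta)$-isomorphic embedding of $X$ into $A(S)$. By (S1), the evaluations $e_k$ at the points $s_k$ form the unit vector basis of $A(S)^*=\ell_1$.

Finally, choose $0<\e_k\le\delta$ with $\e_k\to0$. Let $Y$ be $A(S)$ with the norm $\sup_k(1+\e_k)|y(s_k)|$. It is polyhedral by Lemma \ref{L:lfc}, and $X$ is $(1+\e)$-isomorphic to a subspace of $Y$. Let $B$ be the unit ball of $A(S)^*$. The set $L=B\cup\{\pm(1+\e_k)e_k:k\in\N\}$ is compact, and $B_{Y^*}$ is its closed convex hull. The barycentre of a probability measure on $L$ is a countable convex combination of one point of $B$ and the points $\pm(1+\e_k)e_k$. It follows that
\[ B_{Y^*}=\Big\{\sum_ka_ke_k:\ \sum_k\frac{|a_k|}{1+\e_k}\le1\Big\}. \]
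Thus $Y^*$ is isometric to $\ell_1$, with unit vector basis $((1+\e_k)e_k)$. The cluster points of this sequence lie in $B$, and the displayed formula shows that every point of $B$ has norm less than $1$ in $Y^*$. \qed

\noindent
{\bf Proof of Theorem \ref{T:premain}}
We shall verify the hypotheses of Lemma \ref{L:self}. Two preliminary claims allow us to replace many local approximations of a functional by a single one.

\bigskip\noindent
{\bf Claim A:} {\it Let $G$ be a compact tame set containing $0$, and let $\delta,\eta>0$. There is a tame set $W\subset3\delta B_{X^*}$ with the following property. If $0\le b\le\infty$, $g\in G$ and $\|g\|_b\le\delta$, then $\|g-w\|_b\le\eta$ for some $w\in W$.}

\bigskip\noindent
The compact sets $K_b=\{g\in G:\|g\|_b\le\delta\}$ decrease to $K_\infty=G\cap\delta B_{X^*}$. Let $d$ be a metric for the topology of $G$. By compactness, $\sup_{g\in K_b}d(g,K_\infty)\to0$.

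For each finite $b$ choose a finite $\eta$-net $\Gamma_b\subset K_b$ for $\|\cdot\|_b$. For $g\in\Gamma_b$ let $g'$ be a $d$-nearest point of $K_\infty$. Let $v_{b,g}$ be a norm preserving extension of $(g-g')|_{E_b}$ to $X$. Then $\|v_{b,g}\|\le2\delta$. For fixed $k$ and $b\ge k$ we have $\|v_{b,g}\|_k=\|g-g'\|_k$, which tends to $0$ as $b\to\infty$, uniformly in $g\in\Gamma_b$. So the $v_{b,g}$ form a weak$^*$ null sequence, and hence a tame set. Therefore
\[ W=K_\infty\cup\{g'+v_{b,g}:b<\infty,\ g\in\Gamma_b\} \]
is tame. Since $g'+v_{b,g}$ agrees with $g$ on $E_b$, Claim A follows.

\bigskip\noindent
{\bf Claim B:} {\it Let $G\neq\emptyset$ be a compact tame set and let $\eta>0$. There is a tame set $G'$ with the following property. Let $f\in X^*$, and let $(\tau_b)_{b\ge0}$ be a non-decreasing sequence in $[0,2]$. Suppose that for every finite $b$ there is $g\in G$ with $\|f-g\|_b\le\tau_b$. Then there is a single $h\in G'$ such that}
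\[ \|f-h\|_b\le20\tau_b+\eta \quad\mbox{\it for all finite } b. \]

\medskip\noindent
Put $\delta_j=2^{1-j}$, and fix $k\ge1$ with $10\delta_k\le\eta/2$. For $1\le j\le k$ let $W_j$ be the set which Claim A gives for $G-G$ and the numbers $3\delta_j$ and $\eta/(2k)$. Put $G'=G+W_1+\cdots+W_k$.

Given $f$, let $b_j=\sup\{b:\tau_b\le\delta_j\}$ for $0\le j\le k$, with $b_j=0$ if there is no such $b$. There is $g_j\in G$ with $\|f-g_j\|_{b_j}\le\delta_j$. When $b_j=\infty$ this follows from the compactness of $G$. For $j\ge1$ we have $b_j\le b_{j-1}$, and so $\|g_j-g_{j-1}\|_{b_j}\le3\delta_j$. Choose $w_j\in W_j$ with $\|g_j-g_{j-1}-w_j\|_{b_j}\le\eta/(2k)$, and put $h=g_0+w_1+\cdots+w_k$.

Given $b$, let $j\le k$ be the largest index with $\tau_b\le\delta_j$. Then $b\le b_i$ for all $i\le j$. Since $\|w_i\|\le9\delta_i$,
\[ \|f-h\|_b\le\|f-g_j\|_b+\frac\eta2+\sum_{i>j}\|w_i\|\le10\delta_j+\frac\eta2. \]
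If $j<k$ then $\delta_j<2\tau_b$. If $j=k$ then $10\delta_j\le\eta/2$. This proves Claim B.

\bigskip\noindent
Enlarging the sets $G_a$ only enlarges $D({\bf G})$. Put $\eta_a=4^{-a-2}$. Working by induction on $a$, we may therefore assume the following.
\begin{itemize}
\item[(G1)] $G_a$ is compact, absolutely convex and tame, and its restriction to $E_a$ contains $20B_{E_a^*}$.
\item[(G2)] If $G'_a$ is the set which Claim B gives for $2G_a$ and $\eta_a$, then $2^{c+3}G'_a\subset G_c$ for all $c>a$.
\end{itemize}
From (G2) we obtain
\begin{equation} \label{E:small}
|h|_{c,b}\le2^{-c-3} \quad\mbox{for } h\in G'_a \mbox{ and } a<c<b.
\end{equation}
By the bipolar theorem in $E_b$, if $|f|_{a,b}\le\tau$ then $f|_{E_b}$ belongs to $\tau\,\conv(B_{E_b^*}\cup G_a|_{E_b})$. Hence
\begin{equation} \label{E:dist}
|f|_{a,b}\le\tau\le2 \quad\Longrightarrow\quad \|f-g\|_b\le\tau \ \mbox{ for some } g\in2G_a.
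\end{equation}

Let $M_n=2-2^{-n}$. An {\it $n$-clock} for $f\in X^*$ is a non-decreasing sequence $(t_b)_{b\ge n}$ in $[0,M_n]$ such that
\begin{itemize}
\item[(C1)] $\|f\|_b\le20t_b$ for $b\ge n$,
\item[(C2)] $|f|_{a,b}\le t_b-t_a$ for $n\le a<b$,
\item[(C3)] $\|f\|_{n-1}\le2^{-n}t_n$, if $n\ge1$.
\end{itemize}
Let $U_n$ be the set of functionals which have an $n$-clock. It is convex, contains $0$, and lies in $40B_{X^*}$. It is also closed, because the clocks range over a compact set and each condition involves only the restriction of $f$ to a finite dimensional space.

We have $\frac12D({\bf G})\subset U_0$. Indeed, let $f\in D({\bf G})$. Let $V_b$ be the supremum of the sums in (\ref{E:var}) with $n_k\le b$, and let $V_0=0$. Then $V_a+|f|_{a,b}\le V_b\le1$ for $a<b$. So $t_b=(1+V_b)/2$ is a $0$-clock for $f/2$. It thus suffices to prove that $U_0$ is tame.

\bigskip\noindent
{\bf Claim C:} {\it For every $f\in U_n$ there are an $n$-clock $(t_b)$ for $f$, an integer $a\ge n$ and a decomposition $f=h+u$ such that}
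\[ h\in G'_a,\qquad 2u\in U_{a+1},\qquad \|u\|_a\le\eta_a,\qquad t_b<M_n/2 \ \mbox{ \it for } n\le b<a. \]

\medskip\noindent
Adding a non-negative constant to a clock preserves (C1)--(C3). So we can choose an $n$-clock with $\sup_bt_b=M_n$. Let $a\ge n$ be the first index with $t_a\ge M_n/2$. Put $\tau_b=0$ for $b\le a$ and $\tau_b=t_b-t_a$ for $b>a$.

The hypothesis of Claim B holds for $f$ and $2G_a$. For $b\le a$ this follows from (G1) and $\|f\|\le40$. For $b>a$ it follows from (C2) and (\ref{E:dist}). We obtain $h\in G'_a$ such that $u=f-h$ satisfies
\begin{equation} \label{E:u}
\|u\|_b\le20(t_b-t_a)+\eta_a \qquad(b\ge a).
\end{equation}
In particular $\|u\|_a\le\eta_a$. Define
\[ \sigma_b=t_b-t_a+2^{-a-2}-2^{-b-2} \qquad(b\ge a+1). \]
We check that $(2\sigma_b)$ is an $(a+1)$-clock for $2u$. It is non-decreasing, and
\[ 2\sigma_b\le M_n+2^{-a-1}\le M_a+2^{-a-1}=M_{a+1}. \]
Since $\sigma_b\ge t_b-t_a+2^{-a-3}$, condition (C1) follows from (\ref{E:u}). For $a+1\le c<b$, inequality (\ref{E:small}) gives
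\[ |u|_{c,b}\le|f|_{c,b}+|h|_{c,b}\le t_b-t_c+2^{-c-3}\le\sigma_b-\sigma_c, \]
which is (C2). Finally, $\|u\|_a\le\eta_a=2^{-a-1}2^{-a-3}\le2^{-a-1}\sigma_{a+1}$, which is (C3). Claim C is proved.

\bigskip\noindent
Let $H_{n,a}$ consist of $0$ and of all functionals $2h$ which arise in Claim C from some $f\in U_n$ with the given value of $a$.

\bigskip\noindent
{\bf Claim D:} {\it The sets $U_n$ and $H_{n,a}$ satisfy the hypotheses of Lemma \ref{L:self}.}

\bigskip\noindent
The set $H_{n,a}$ is tame because it lies in $2G'_a\cup\{0\}$. Its elements $2h=2f-2u$ have norm at most $120$. Hypothesis (c) is the identity $f=\frac12(2h+2u)$. For $n\ge1$, condition (C3) gives
\[ \|2h\|_{n-1}\le2\|f\|_{n-1}+2\|u\|_a\le2^{2-n}+2\eta_n, \]
and this proves (a).

For (b), let $2h_i\in H_{n,a_i}$ converge to $g$, where $a_i\to\infty$. Since $0\in U_n$, we may assume that $h_i=f_i-u_i$ as in Claim C, with clocks $(t_b^i)_b$. As $\|u_i\|_{a_i}\le\eta_{a_i}$, we have $u_i\to0$ and hence $2f_i\to g$. Pass to a subsequence such that $t_b=\lim_i2t^i_b$ exists for every $b\ge n$. For fixed $b$ and large $i$ we have $b<a_i$, and therefore $2t_b^i<M_n$. Thus $(t_b)$ is a non-decreasing sequence in $[0,M_n]$. Conditions (C1)--(C3) are homogeneous in the functional and its clock, and they pass to the limit. So $(t_b)$ is an $n$-clock for $g$, that is, $g\in U_n$. This proves Claim D.

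\bigskip\noindent
By Lemma \ref{L:self} the set $U_0$ is tame, and hence so is $D({\bf G})$. \qed

\section{Applications} \label{S:appl}

We begin with the approximation of norms.

\bigskip\noindent
{\bf Proof of Theorem \ref{T:renorm}}
Fix an equivalent norm on $X$ and $\e>0$. Embed $X$ into $Y$ as in Theorem \ref{T:main}, scaled so that the norm which $X$ inherits from $Y$ lies between the fixed norm and $1+\e$ times it. Let $(e_k)$ be the unit vector basis of $Y^*$. For the inherited norm, each extreme point of the dual ball of $X$ is the restriction of some $\pm e_k$. So there are only countably many. An accumulation point of them is the restriction of a cluster point of $(e_k)$ or of $(-e_k)$, and therefore has norm less than $1$. \qed

\noindent
The condition in Theorem \ref{T:renorm} is among the strongest of the isometric notions of polyhedrality compared in \cite{DP} and \cite{FV}, and Klee's definition is the weakest. Theorem \ref{T:renorm} shows that this condition, Klee's, and all notions between the two define the same isomorphic class of separable spaces.

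Next we obtain a version, within the class of polyhedral spaces, of Zippin's embedding theorem for spaces with separable dual \cite{Z2}.

\begin{Cor}
Let $X$ be separable and isomorphically polyhedral, and let $\e>0$. Then $X$ is $(1+\e)$-isomorphic to a subspace of a polyhedral space which has a shrinking basis and is an ${\cal L}_{\infty,\lambda}$-space for every $\lambda>1$.
\end{Cor}

\pf Take $Y$ from Theorem \ref{T:main}. Every $\ell_1$-predual is an ${\cal L}_{\infty,\lambda}$-space for all $\lambda>1$ \cite{LL}. A space whose dual has a basis has a shrinking basis \cite{JRZ}. \qed

\noindent
{\bf Proof of Theorem \ref{T:asymp}}
Suppose that $X^*$ is separable and that the norm has the stated property. Let $x\neq0$ and let $r$ be the corresponding radius. If $y_n\to y$ weakly in $x+\frac r2B_X$, then $\|y_n-y\|\le r$, and so $\|y_n\|\to\|y\|$. The weak topology is metrizable on this ball, so the norm is weakly continuous on it. Theorem \ref{T:main} now gives the embedding.

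Conversely, a subspace of an $\ell_1$-predual has separable dual. By Theorem \ref{T:main} it has a locally weakly continuous equivalent norm. If this norm is weakly continuous on $x+2rB_X$, then it has the stated property at $x$ with radius $r$. \qed

\noindent
{\bf Proof of Theorem \ref{T:subseq}}
By Theorem \ref{T:andr} some subsequence spans an isomorphically polyhedral space. By Theorem \ref{T:main} this space is, for every $\e>0$, $(1+\e)$-isomorphic to a subspace of an $\ell_1$-predual. Conversely, an infinite dimensional subspace of an $\ell_1$-predual is separable and isomorphically polyhedral. By the second part of Theorem \ref{T:andr} it is spanned by a sequence which is not norm convergent and satisfies (\ref{E:andr}). \qed

We end with the class of Baire-1 functions which motivated \cite{A}. Let $K$ be a compact metric space. As in \cite{A} and \cite{HOR}, write $f\in DSC(K)$ if $f$ is the pointwise limit of a bounded sequence $(g_n)$ in $C(K)$ such that $\sum_n|g_{n+1}(k)-g_n(k)|<\infty$ for every $k\in K$.

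\begin{Cor}
Let $f\in DSC(K)$ be discontinuous, and let $(f_n)$ be a bounded sequence in $C(K)$ which converges pointwise to $f$. Then some convex block sequence of $(f_n)$ spans a space which embeds almost isometrically into $\ell_1$-preduals.
\end{Cor}

\pf It is shown in \cite{A} that some convex block sequence of $(f_n)$ spans an isomorphically polyhedral space. Apply Theorem \ref{T:main} to that space. \qed

\end{document}
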